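\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{On the connectivity of three-dimensional domino tilings after a single refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freire, Klivans, Milet and Saldanha showed that the flux and the twist decide when two domino tilings of a cubiculated three-manifold can be joined by local moves, provided that both tilings are first refined an unspecified number of times. We prove that, after a single refinement:\\
$\bullet$ tilings of an arbitrary region are joined by flips and trits exactly when their fluxes agree;\\
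$\bullet$ tilings of a box, or of a cylinder of height at least five over an arbitrary disk, are joined by flips exactly when their twists agree.\\
Both statements are false without refinement, so the number one is optimal.
\end{abstract}

\section{Introduction}

Any two domino tilings of a simply connected planar region are joined by \emph{flips}, moves which rotate two adjacent parallel dominoes \cite{Thurston}. In three dimensions this fails, and one also allows the \emph{trit}, which rearranges three mutually perpendicular dominoes in a $2\times2\times2$ box. Two topological obstructions appear. The \emph{flux} is preserved by both moves. The \emph{twist} is preserved by flips and changes by one under a trit.

Freire, Klivans, Milet and Saldanha \cite{FKMS} proved that there are no other obstructions, as long as the tilings may be \emph{refined}. In the refinement $t'$ of a tiling $t$, each cube is cut into $5\times5\times5$ smaller ones and each domino into $125$ parallel ones. Their proof approximates smooth Seifert surfaces by discrete ones and does not control the number of refinements. The survey \cite{KS} reports the belief that this number is small and poses the problem of bounding it.

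Other connectivity results concern \emph{cylinders} $D\times[0,N]$, where $D\subset\RR^2$ is a quadriculated disk. Milet and Saldanha \cite{MS} showed that flips and trits suffice when $N=2$. Saldanha \cite{Sal} added floors of vertical dominoes instead of refining. For the disks he calls regular, tilings of equal twist become flip connected once $M(D)$ floors are added, with no explicit value of $M(D)$. For irregular disks no number of added floors is enough \cite{Sal,Mar}.

Our main result replaces the unspecified number of refinements by one.

\begin{theo}\label{theo:main}
Let $t_0$ and $t_1$ be tilings of a cubiculated region $R$.
\begin{enumerate}
\item[(a)] The first refinements $t_0'$ and $t_1'$ are joined by flips and trits if and only if $\Flux(t_0)=\Flux(t_1)$.
\item[(b)] Suppose that $R$ is a box, or a cylinder of height at least $5$. Then $t_0'$ and $t_1'$ are joined by flips if and only if $\Tw(t_0)=\Tw(t_1)$.
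\end{enumerate}
\end{theo}

The refinement cannot be dropped from either item. The $8\times8\times4$ torus has a tiling of flux zero which admits no move, and the $4\times4\times2$ box has two tilings of equal twist which admit no flip \cite{FKMS}. Item (a) holds in the full generality of \cite{FKMS}. Item (b) covers boxes of all sizes and includes irregular disks, but we do not prove it for arbitrary regions.

Neither proof constructs a Seifert surface. For (a), we interpolate linearly between $t_0$ and $t_1$ and round to integers. This gives a path of \emph{signed tilings} with multiplicities between $-1$ and $2$, and we show that a $5\times5\times5$ block has room to imitate them. The idea of rounding a linear interpolation of cochains comes from the quantitative topology of Chambers, Dotterrer, Manin and Weinberger \cite{CDMW}. For (b), we join the two tilings by flips and trits using only $N+2$ of the $5N$ available floors. A second copy of this path, run in the unused floors, then supplies an opposite trit for each trit of the first.

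After the preliminaries of Section~\ref{sec:prelim}, Sections~\ref{sec:signed} and~\ref{sec:ports} develop the tools for item (a). Sections~\ref{sec:two} and~\ref{sec:ladders}, which are independent of them, do the same for item (b). The theorem is assembled in Section~\ref{sec:proof}, and Section~\ref{sec:final} lists what we leave unanswered.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regions, Flux and Twist}

As in \cite{FKMS}, a \emph{cubiculated region} $R$ is a finite cubical complex which is a connected oriented $3$-manifold, possibly with boundary. There are four cubes around each interior edge, and the cubes are colored black and white with adjacent cubes of opposite colors. We write $R'$ for the refined region and call its small cubes \emph{cells}. We write $t\approx\tilde t$ if two tilings are joined by flips, and $t\sim\tilde t$ if they are joined by flips and trits.

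We use the following properties from \cite{FKMS}. Orient each domino from its white cube to its black cube. Then $t_1-t_0$ is a cycle in the dual complex, and the fluxes agree exactly when it bounds over $\ZZ$. The flux is preserved by flips, trits and refinement. If $R$ is a ball, the twist is an integer. Flips preserve it, and a trit changes it by $1$ or $-1$ according to its handedness. A difference of twists is unchanged by refinement, and may be computed in any box outside which the two tilings agree.

We also use three connectivity results.
\begin{enumerate}
\item[(F1)] All tilings of a simply connected planar region are joined by flips \cite{Thurston}.
\item[(F2)] All tilings of a cylinder of height $2$ are joined by flips and trits \cite{MS}.
\item[(F3)] Tilings of the $4\times4\times4$ box with equal twist are joined by flips after two floors of vertical dominoes are added \cite[Section 2]{Sal}.
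\end{enumerate}
Fact (F3) was verified by computer. We need it only for boxes with all sides at most~$4$.

\subsection{Cycles and Slides}

To \emph{rotate} an alternating cycle of a matching is to exchange its matched and unmatched edges.

\begin{lemma}\label{lem:cube}
All tilings of a given subset of a $2\times2\times2$ box are joined by flips and trits.
\end{lemma}

\begin{proof}
In a bipartite graph, an alternating cycle with a chord can be rotated by rotating two shorter cycles in turn. The chordless cycles of the cube graph are those of flips and trits.
\end{proof}

A \emph{monomer} is a vertex $x$ left uncovered by a matching of a bipartite graph. If $x$ is adjacent to $e$ and $ey$ is matched, a \emph{slide} replaces $ey$ by $ex$ and makes $y$ the monomer. A vertex is \emph{reachable} if an alternating path leads to it from the monomer.

\begin{lemma}\label{lem:drag}
An alternating cycle with a reachable vertex can be rotated by slides, with no other change to the matching.
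\end{lemma}

\begin{proof}
Slide along a shortest alternating path until the monomer is adjacent to the cycle. Slide into the cycle, once around it and out again. Then undo the initial slides.
\end{proof}

\subsection{Floors}

To insert a \emph{spare pair} at a level of a cylinder is to add two floors there, filled with vertical dominoes. A domino which crossed that level becomes two dominoes. To \emph{triple} a floor is to replace it by three floors with the same horizontal dominoes, the remaining cubes being covered by vertical ones. The next lemma is essentially in \cite{Sal}. It applies along any axis.

\begin{lemma}\label{lem:floors}
\begin{enumerate}
\item The tilings obtained from a given one by inserting a spare pair at any level, or by tripling any floor, are all joined by flips.
\item A tiling of a cylinder of even height which is symmetric about the middle level is joined by flips to the vertical tiling.
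\end{enumerate}
\end{lemma}

\begin{proof}
Two horizontal dominoes, one on top of the other, can be flipped to vertical ones. Doing so in the lower two or the upper two copies of a tripled floor gives a spare pair just below or just above that floor. This proves (1). In (2), the same flips turn the two middle floors into a spare pair. Move it to the top and use induction.
\end{proof}

\section{Signed Tilings}\label{sec:signed}

Orient each face of $R$ by the normal which leaves white cubes and enters black ones. A tiling is then a $2$-cochain, equal to $1$ on the faces in the middle of its dominoes and $0$ elsewhere. Two tilings have the same flux exactly when $t_1-t_0=ds$ for an integer $1$-cochain $s$ vanishing on $\partial R$. Note that two adjacent faces of a cube induce opposite orientations on their common edge.

\begin{definition}
A \emph{signed tiling} is an integer $2$-cochain $f$ which vanishes on $\partial R$ and has sum $1$ over the faces of each cube. It is \emph{tame} if its values lie in $\{-1,0,1,2\}$ and, in each cube, no two adjacent faces have value $2$ and no three faces with a common vertex have value $-1$.
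\end{definition}

For tame $f$, a cube has at most three negative faces. If it has three, two of them are opposite. The other three faces then also include an opposite pair, and their values add up to $4$. Since adjacent faces cannot both have value $2$, we obtain:
\begin{equation}\label{eq:opp}
\text{a cube with three negative faces has two opposite positive faces.}
\end{equation}

\begin{lemma}\label{lem:round}
Suppose $\Flux(t_0)=\Flux(t_1)$. For $\lambda\in[0,1]$, outside a finite set of \emph{critical} values in $(0,1)$, there are a tame signed tiling $f_\lambda$ and a set of \emph{available} edges in each face, with the following properties.
\begin{enumerate}
\item We have $f_0=t_0$ and $f_1=t_1$, and nothing changes between critical values.
\item A face of value $-1$ has at least three available edges. No edge is available in two faces of the same cube.
\item At a critical value, availability changes for a single edge $e$. Either $f_\lambda$ does not change, or $e$ is interior and, with the faces around it numbered cyclically, $f_\lambda$ increases by $1$ on $F_1,F_3$ and decreases by $1$ on $F_2,F_4$. In the latter case $e$ is available in $F_1,F_3$ before the change and in $F_2,F_4$ after it.
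\end{enumerate}
\end{lemma}

\begin{proof}
Choose a function $\theta$ on all vertices of $R$, including those of $\partial R$, with values in $(0,1/4)$ which together with $1$ are linearly independent over $\QQ$. Put $a_\lambda=\lambda s+d\theta$, and call $\lambda$ critical if $a_\lambda(e)\in\frac12\ZZ$ for some edge $e$. There are finitely many critical values, and by independence each concerns only one edge. Let $a_\lambda+\epsilon_\lambda$ be the integer cochain nearest to $a_\lambda$. It vanishes on $\partial R$, and it equals $0$ for $\lambda=0$ and $s$ for $\lambda=1$. Set
\[
f_\lambda=t_0+d(a_\lambda+\epsilon_\lambda)=(1-\lambda)t_0+\lambda t_1+d\epsilon_\lambda .
\]
Since $|\epsilon_\lambda|<1/2$, the sum of $f_\lambda$ over a set of faces of a cube whose boundary has $k$ edges lies strictly between $-k/2$ and $1+k/2$. We have $k=4$ for one face, and $k=6$ for two adjacent faces or for three faces at a vertex. Thus $f_\lambda$ is tame.

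Call $e$ available in $F$ if it contributes a negative term to $d\epsilon_\lambda(F)$. If $f_\lambda(F)=-1$, the four terms add up to at most $-1$, so three of them are negative. The rest of (2) follows from the remark on orientations. When $a_\lambda(e)$ crosses an integer, only the sign of $\epsilon_\lambda(e)$ changes. When it crosses a half-integer, $\epsilon_\lambda(e)$ jumps between $-1/2$ and $1/2$. This gives (3).
\end{proof}

\section{Ports}\label{sec:ports}

We now represent tame signed tilings by honest tilings of $R'$. Label the cells of a cube of $R$ by $\{-2,\dots,2\}^3$, and call $I=\{-1,0,1\}^3$ its \emph{core}. The $26$ nonzero elements of $I$ are called \emph{sites}. We identify them with the $6$ faces, $12$ edges and $8$ vertices of the cube. Faces and vertices are the \emph{positive} sites. Each edge is adjacent to its two faces and its two ends, so the sites form a bipartite graph.

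\subsection{The Core}

Let $x$ be a positive site. A tiling of $I\smallsetminus\{x\}$ is \emph{layered} if, for some outer $3\times3$ layer containing $x$, the two other layers are filled by nine dominoes perpendicular to it. A tiling is \emph{standard} if it is joined to a layered one by flips and trits within $I\smallsetminus\{x\}$.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item All standard tilings of $I\smallsetminus\{x\}$ are joined by flips and trits.
\item If $x\ne y$ are sites adjacent to an edge $e$, there is a tiling $T$ of $I\smallsetminus\{x,e,y\}$ such that $T+ey$ and $T+ex$ are both standard.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, write the cells of $I$ as strings $ijk$ with digits $0,1,2$.

(1) If $x=000$, split each coordinate range into $\{0\}$ and $\{1,2\}$. This cuts $I\smallsetminus\{x\}$ into seven boxes. Each of the three layers through $x$ gives a layered tiling which respects these boxes. Now use (F1) and Lemma~\ref{lem:cube}.

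If $x=110$, the two layered tilings differ in the ring of eight cells around $x$. Flips copy this ring into the two upper layers. Further flips make the two lower copies vertical and then horizontal again in the other way. Finally, (F2) restores the upper two layers.

(2) Unless $x$ and $y$ are both faces, the three sites lie in one outer layer. The other six cells of that layer can be tiled, and we may take both extensions to be layered.

Let then $x=110$, $e=010$ and $y=011$. Take the layered tiling of $I\smallsetminus\{x\}$ containing $010$--$000$. Retile the rectangle $\{0\}\times\{0,1\}\times\{0,1,2\}$ by flips as $010$--$011$, $000$--$001$, $002$--$012$, and call the result $T+ey$. The dominoes of $T$ parallel to the second axis are $002$--$012$ and $210$--$220$. The half-turn $ijk\mapsto k(2-j)i$ exchanges these two, exchanges $x$ and $y$, and fixes $e$. Hence the image $T^*$ of $T$ differs from $T$ only within three simply connected planar regions, and $T\approx T^*$. The tiling $T^*+ex$ is the image of $T+ey$, so it is standard.
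\end{proof}

\subsection{Realizations}

The \emph{cluster} of a site $v$ is the box of $2$, $4$ or $8$ cells whose vector of signs is $v$. It meets the core only in $v$. For each face $F$ of the cube containing $v$, the cluster has one neighbor of $v$ lying against $F$, which we call the \emph{$F$-exit} of $v$. A cluster minus its site and one exit can be tiled.

If $e$ and $x$ are adjacent sites contained in $F$, their $F$-exits form a domino, called a \emph{link}. It lies alongside the domino $ex$, so the two can be flipped. There is one link if $x$ is a face, and there are two if $x$ is a vertex.

\begin{definition}
A \emph{port} is a pair $(F,v)$, where $F$ is an interior face of $R$ and $v$ is $F$ itself or an edge or vertex of $F$. We identify it with the domino joining the $F$-exits of $v$ in the two cubes at $F$. A \emph{system} is a set of ports which uses each site of each cube at most once. A \emph{plan} for a cube is a matching of its unused sites covering all of them but one positive site, the monomer.

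Given a plan in each cube, a \emph{realization} of the system is a tiling of $R'$ consisting of:
\begin{itemize}
\item the ports, and one link for each matched pair of sites;
\item in each cube, a domino joining the monomer to one of its exits, and a standard tiling of the rest of the core;
\item any tiling of what remains of each cluster.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:slide}
Two realizations of a system whose plans are related by slides are joined by flips and trits.
\end{lemma}

\begin{proof}
Suppose first that the plans are equal. By Lemmas~\ref{lem:cube} and~\ref{lem:core}, only the choice of links matters. Take $e=(1,1,0)$ and $x=(1,1,1)$. With either link, the clusters can be tiled so that $\{1,2\}^2\times\{2\}$ is tiled by itself. Lemma~\ref{lem:cube} then applies to $\{1,2\}^2\times\{0,1\}$.

Now let a slide replace $ey$ by $ex$. In the first realization give the core the tiling $T+ey$ of Lemma~\ref{lem:core}, and flip $ey$ with its link. The clusters of $x$, $e$ and $y$ are now tiled by themselves, and the rest of the core by $T$. The second realization can be brought to the same form.
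\end{proof}

A system is \emph{minimal} for a tame signed tiling $f$ if it uses the following sites on each face $F$.
\[
\begin{array}{c|cccc}
f(F)&-1&0&1&2\\ \hline
\text{sites}&\text{one edge}&\text{none}&F&F\text{ and one vertex}
\end{array}
\]

\begin{lemma}\label{lem:hall}
Fix a cube.
\begin{enumerate}
\item For a minimal system, plans exist and any two are related by slides.
\item Enlarge a minimal system by ports which use one more edge and one more positive site of the cube. Suppose that any two used vertices either are the ends of a used edge, or belong to ports on two opposite used faces. Then a plan exists.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty set $A$ of edges, let $\Gamma(A)$ be the set of adjacent sites and $\delta(A)=|\Gamma(A)|-|A|$. A \emph{star} is the set of three edges at a vertex. We claim that:
\begin{enumerate}
\item[(i)] $\delta(A)=3$ if $|A|=1$;
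\item[(ii)] $\delta(A)=4$ if $|A|\ge2$ and $A$ lies in a star;
\item[(iii)] $\delta(A)=14-|A|$ if $|A|\ge9$, except that $\delta(A)=4$ if the complement of $A$ is a star;
\item[(iv)] $\delta(A)\ge5$ otherwise.
\end{enumerate}
The first three are immediate. For (iv), write $\delta(A)=\varphi+k-r$, where $\varphi$ counts the faces in $\Gamma(A)$, and the graph formed by $A$ has $k$ components and cycle rank $r$. Since $|A|\le8$, we have $r\le2$. If $r=0$, either $k\ge2$ and $\varphi\ge3$, or $A$ contains a path of length three and $\varphi\ge4$. The edges outside two faces contain no cycle, and those outside one face contain only one. Hence $\varphi\ge4+r$ for $r=1,2$. This proves the claim.

Let $P^-$ be the set of used edges and $P^+$ the set of used positive sites, so that $|P^+|=|P^-|+1$. By Hall's theorem, a plan exists if
\begin{equation}\label{eq:hall}
\delta(A)\ge|P^+\cap\Gamma(A)|
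\end{equation}
for every nonempty $A$ disjoint from $P^-$. We have $|P^+|\le4$ in (1) and $|P^+|\le5$ in (2), which settles case (iv). In case (ii), $\Gamma(A)$ contains no two opposite faces. By \eqref{eq:opp}, the right side of \eqref{eq:hall} is then at most $3$ in (1) and at most $4$ in (2). In case (iii) we have $|P^+|\le13-|A|\le\delta(A)$. In case (i), a failure would require both ends and both faces of an unused edge to lie in $P^+$. The ends would belong to ports on two opposite used faces, by tameness in (1) and by hypothesis in (2). These faces do not contain the edge, so $|P^+|\ge6$, which is absurd. Thus plans exist.

In (1), the inequality \eqref{eq:hall} is strict whenever $|A|\ge2$. Indeed, the only possible exception is in case (iii) with $P^-$ a star, and then the three faces at a vertex would be negative. Fix a plan and let $A$ be the set of unused edges which are not reachable. Every unused neighbor of $A$ is matched into $A$, so strictness gives $|A|\le1$. Every alternating cycle therefore has a reachable vertex. Two plans differ by an alternating path between their monomers and by alternating cycles, so Lemma~\ref{lem:drag} finishes the proof.
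\end{proof}

By the last two lemmas, a minimal system has realizations, and they are all joined by flips and trits. Call two minimal systems \emph{equivalent} if their realizations are joined by flips and trits.

\begin{lemma}\label{lem:honest}
For a tiling $t$ of $R$, the refinement $t'$ is joined by flips and trits to the realizations of the minimal system of $t$.
\end{lemma}

\begin{proof}
Consider a cube whose used face is $F=(1,0,0)$, and a layered tiling of $I\smallsetminus\{-F\}$. One of its dominoes joins the center to $F$, and the others form a plan. Take a realization with this plan and this core, and flip every link with the domino alongside it. Now every cluster except that of $F$ is tiled by itself, and the long axis of the refined domino is covered by five dominoes.

In $t'$, split a refined domino into nine columns by the signs of the two transverse coordinates. Each column other than the axis has a transverse side of length $2$, so flips make all its dominoes transverse. This is a tiling of the same kind, and Lemma~\ref{lem:cube} applies.
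\end{proof}

\subsection{Moving the Ports}

\begin{prop}\label{prop:ports}
If $\Flux(t_0)=\Flux(t_1)$, the minimal systems of $t_0$ and $t_1$ are equivalent.
\end{prop}

\begin{proof}
We follow the path of Lemma~\ref{lem:round}, using minimal systems for $f_\lambda$ whose edge ports are available. By tameness and Lemma~\ref{lem:round}(2), the choices on different faces never conflict. The basic observation is that two ports $(F,e)$ and $(F,x)$ with adjacent sites can be \emph{cancelled}: a flip turns them into two links, and gives a realization of the system without them.

\emph{Changing an edge.} Let $f_\lambda(F)=-1$, with port $(F,e)$, and let $\tilde e$ be another available edge of $F$. Add the ports $(F,F)$ and $(F,\tilde e)$. The enlarged system has a realization by Lemma~\ref{lem:hall}(2), and $(F,F)$ cancels with either edge port. Thus the two choices are equivalent.

\emph{Changing a vertex.} Let $f_\lambda(F)=2$, with port $(F,v)$, and let $e=v\tilde v$ be an edge of $F$. By the previous step we may assume that $e$ is unused in both cubes at $F$. Add $(F,e)$ and $(F,\tilde v)$. Again Lemma~\ref{lem:hall}(2) applies, and $(F,e)$ cancels with either vertex port.

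Hence all our systems for a given $\lambda$ are equivalent. At a critical value where $f_\lambda$ does not change, choose edge ports which avoid the edge concerned. The same system then serves on both sides.

\emph{Changing the signed tiling.} Suppose $f$ changes to $\tilde f$ around the edge $e$. On the faces not containing $e$, choose ports as above. On each $F_i$, choose the ports prescribed by the value $\max(f(F_i),\tilde f(F_i))\in\{0,1,2\}$. If a vertex is needed, take one end of $e$ for odd $i$ and the other end for even $i$. Since $f$ and $\tilde f$ are tame, this gives a system $\mathcal S$. Put
\[
\mathcal S_1=\mathcal S\cup\{(F_1,e),(F_3,e)\},\qquad
\mathcal S_2=\mathcal S\cup\{(F_2,e),(F_4,e)\}.
\]
For odd $i$, the port $(F_i,e)$ is the available edge port required by $f$ if $f(F_i)=-1$. It cancels with the face port if $f(F_i)=0$, and with the vertex port if $f(F_i)=1$. Thus $\mathcal S_1$ reduces to a minimal system for $f$, with at most one cancellation in each cube. It has a realization by Lemma~\ref{lem:hall}(2). Likewise, $\mathcal S_2$ reduces to a minimal system for $\tilde f$.

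The four clusters of $e$, without their sites, form a planar $4\times4$ square without its corners. This region is tiled by itself in a realization of $\mathcal S_1$. Retiling it by flips gives a realization of $\mathcal S_2$.
\end{proof}

\section{Two Floors}\label{sec:two}

We turn to item (b). In this section and the next, $D$ is a quadriculated disk which is not a single row or column, and $D'$ is its $5\times5$ subdivision. The unit squares of $D'$ are called \emph{positions}, and the $5\times5$ squares coming from $D$ are called \emph{plots}. A \emph{central pair} consists of the center of a plot and one of its neighbors. The \emph{ring} of a pair of adjacent positions is the cycle of ten positions around it. A ring has two tilings. A \emph{convex corner} is a position with only two neighbors in $D'$.

\subsection{Pictures}

We draw tilings of two floors as in \cite{MS}, by projecting the oriented dominoes to the graph of positions. This \emph{picture} is a family of disjoint oriented cycles, whose edges lie alternately in the two floors. The positions not visited carry vertical dominoes. A cycle of length two is a \emph{doubled} domino and can be removed by a flip. If a black and a white cell over distinct positions are missing, the picture also contains a simple path between these positions. Conversely, every such picture determines a tiling.

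Suppose that an arc $\alpha$ of the picture and an arc $\beta$, which meets the picture only at the ends of $\alpha$, bound a disk with no visited position in its interior. Then flips and trits \emph{push} $\alpha$ to $\beta$. For a unit square this is Lemma~\ref{lem:cube}. A larger disk can be cut in two along a lattice path, and we push across the two parts in turn.

\begin{lemma}\label{lem:rect}
Consider a picture in a rectangle, with a path from a boundary position $g$ to a position $u$. Flips and trits in the rectangle remove all cycles and make the path monotone.
\end{lemma}

\begin{proof}
No cycle encloses the path, because $g$ is on the boundary. We remove the cycles from the inside out, pushing each onto one of its edges.

A path which is not monotone has a straight segment $S$ whose preceding and following edges lie on the same side of it. Take a shortest such $S$, and let $S'$ be the parallel segment joining the other ends of these two edges. We show that the path can be shortened.

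If $u$ is an inner position of $S'$, it is adjacent to a position $y$ of $S$. The part of the path from $y$ to $u$ forms a cycle with the edge $uy$. The rest of the path leads to $g$, so it lies outside this cycle, and we can push onto the edge.

Otherwise, every run of the path along $S'$ contains an end of $S'$, since any other run would be a shorter choice for $S$. (If $g$ is an inner position of $S'$, then $S'$ lies on the boundary and the run from $g$ must reach an end.) There is therefore a single gap in $S'$, and we push across the strip between $S$ and $S'$ onto this gap.
\end{proof}

A \emph{base} is a tiling of two floors over $D'$, numbered $-1$ and $0$, with two cells of floor $0$ missing. One lies over a corner $p$ of a plot, the \emph{anchor}. The other lies over a position $u$ of the opposite color, the \emph{foot}. A base is \emph{short} if flips and trits turn its picture into a geodesic from $p$ to $u$.

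\begin{lemma}\label{lem:base}
All short bases with given anchor and foot are joined by flips and trits. Let $Q$ be a plot or a union of two adjacent plots, with $u$ in its interior.
\begin{enumerate}
\item If $u,u_1,u_2$ is a path of interior positions of $Q$, some short base contains $u_1u_2$ in floor $0$, and becomes a short base with foot $u_2$ when this domino is replaced by $uu_1$.
\item If $u$ belongs to a central pair, then for either tiling of its ring some short base contains that tiling in floor $0$, and remains short when the ring is rotated.
\item If $p\in Q$, every base which is vertical outside $Q$ is short.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of positions is a squaregraph, and in particular a median graph \cite{BCE}. We use three standard consequences. The distance between two positions is the number of maximal straight cuts of $D'$ which separate them. Geodesics with the same ends are related by pushes across unit squares, which gives our first assertion. Finally, the rectangle $Q$ has a unique position $g$ nearest to $p$, and each position of $Q$ is reached from $p$ by a geodesic through $g$.

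The position $g$ lies on the boundary of $Q$. By Lemma~\ref{lem:rect}, a geodesic from $p$ to $g$, continued by any picture in $Q$, is a short base. This proves (3). For (1), join $g$ to $u$ in $Q$ by a path avoiding $u_1$ and $u_2$, and double the domino $u_1u_2$.

For (2), let $Q$ be the plot containing $u$. Then $g$ is a corner of $Q$. Otherwise two opposite neighbors of $g$ in $Q$ would both be farther from $p$, and $p$ would lie between the two corresponding cuts, in a line of positions containing no corner of a plot. Let $x$ be a neighbor of $u$ on a long side of the ring, and $y$ its partner in the given tiling. The positions of $Q$ outside the pair and its ring form a path, which contains the corners and runs along both long sides. Follow it from $g$ to a neighbor of $y$, and continue with $y,x,u$. Double the other four dominoes of the ring. This base is short, and rotating the ring changes it only within $Q$.
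\end{proof}

\subsection{Trading a Trit for Flips}

A \emph{hopfion} is a tiling of two floors whose picture is the cycle of eight positions around one position, its \emph{center}. (The word is used for such configurations in the physics literature; see \cite{Bednik}.) Pushing a corner of the cycle onto the center is a trit. After it both floors tile a $3\times3$ square minus a corner, so flips lead to the vertical tiling. The two hopfions with a given center are mirror images, and have twists $1$ and $-1$ relative to the vertical tiling.

A \emph{token} is a tiling of four floors over $D'$ in which the lower or the upper pair of floors is a hopfion and the other pair is vertical.

\begin{lemma}\label{lem:token}
Tokens with the same twist are joined by flips.
\end{lemma}

\begin{proof}
Since flips preserve the twist, it suffices to move the hopfion from any place to any other. By Lemma~\ref{lem:floors}(1) it can move between the two pairs of floors. By the same lemma, applied horizontally, its center can move by $2$ within any $5\times3$ rectangle.

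The center can also move by $3$ within any $6\times3$ rectangle. Let the hopfion $h$ lie in the upper floors over one half of the rectangle. By Lemma~\ref{lem:floors}(2), applied horizontally, flips create two mirror hopfions side by side in the lower floors. Choose the one under $h$ to be its mirror image in the middle level, and cancel these two by the same lemma.

These moves bring the center into the middle $3\times3$ square of a plot, and from there into the middle square of any adjacent plot. Some plot has neighbors in both horizontal directions. There the center can move along runs of at least eight positions in each direction, so steps of lengths $2$ and $3$ connect all nine middle positions.
\end{proof}

Call a trit in a cylinder over $D'$ \emph{low} if it takes place in the two lowest floors, and no domino joins the second and third floors over a convex corner.

\begin{lemma}\label{lem:export}
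Let $\beta$ and $\tilde\beta$ differ by a low trit. Then $\beta$, placed on four vertical floors, is joined by flips to $\tilde\beta$, placed on a token.
\end{lemma}

\begin{proof}
The trit lies over four positions $a,b,c,d$ in cyclic order. It exchanges
\[
(ab\text{ upper},\ bc\text{ lower},\ d\text{ vertical})
\quad\text{with}\quad
(ad\text{ upper},\ dc\text{ lower},\ b\text{ vertical}).
\]
The lower cell over $a$ must be covered by a horizontal domino $za$, with $z\ne b,d$.

We first find tilings $\sigma,\tilde\sigma$ of two floors which contain this domino $za$ and differ by this same trit, such that flips join one of them to a hopfion and the other to the vertical tiling. By the symmetry between $b$ and $d$, we may take
\[
b=(0,0),\quad a=(0,1),\quad z=(0,2),\quad c=(1,0),\quad d=(1,1).
\]
If $D'$ contains $\{0,1,2\}^2$, use a hopfion with center $d$. Otherwise we claim that $D'$ contains $\{-1,0,1\}^2$ and $(-1,2)$. In that case use a hopfion with center $b$, in which two flips replace the edge from $(-1,1)$ to $a$ by the detour through $(-1,2)$ and $z$.

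To check the claim, note that at most one line of the grid of plots in each direction crosses $\{-1,\dots,2\}^2$. If no line separates columns $1$ and $2$, then $(1,2)$ must be missing. The lines then separate columns $0,1$ and rows $1,2$, and the required positions lie in the plots of $b$, $c$ and $z$. If a line does separate columns $1$ and $2$, the required positions can be missing only in row $-1$. Then a line separates rows $-1,0$, the position $(2,0)$ is missing too, and $c$ is a convex corner. The upper cell over $c$ would have to be matched upwards, which is excluded for a low trit.

By Lemma~\ref{lem:floors}(2), flips turn the four vertical floors into the mirror image of $\sigma$ on top of $\sigma$. We show that flips perform the trit in $\beta$ together with its reflection in this mirror image. Number the four floors concerned $1,2,3,4$. Start from the state with $d$ vertical. Flip the two copies of $za$ and of $bc$ in floors $2,3$ to vertical dominoes, and flip those at $a$ and $b$ to two copies of $ab$. The four copies of $ab$ then flip to vertical dominoes in floors $1,2$ and $3,4$. Now $a,b,d$ carry vertical dominoes in floors $1,2$ and $3,4$, while $c,z$ carry them in floors $2,3$. This state is symmetric in $b$ and $d$, so it is also reached from the other side of the trit.

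We have arrived at $\tilde\beta$, on the mirror image of $\tilde\sigma$, on $\sigma$. Flips turn the last four floors into a token.
\end{proof}

\section{Ladders}\label{sec:ladders}

Let $R=D\times[0,N]$, and let $\hat R$ be the cylinder over $D'$ with floors $-1,0,1,\dots,N$. A cube of $R$ corresponds to a plot in one of the floors $1,\dots,N$. For each domino of $R$, fix a \emph{corner domino} of $\hat R$ which joins a corner of one of its two plots to a corner of the other.

For a tiling $t$ of $R$, let $\hat t$ consist of its corner dominoes, any tiling of the rest of each plot in each of the floors $1,\dots,N$, and vertical dominoes in floors $-1,0$. By (F1) and Lemma~\ref{lem:floors}, $\hat t$ is well defined up to flips and
\begin{equation}\label{eq:hat}
t'\ \approx\ \hat t\ \text{ placed on $4N-2$ vertical floors.}
\end{equation}
Flips and low trits will be called \emph{low moves}. This section is devoted to the following result.

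\begin{prop}\label{prop:low}
For any tilings $t_0,t_1$ of $R$, low moves join $\hat t_0$ to $\hat t_1$.
\end{prop}

We shall drag a monomer around the cycles of $t_1-t_0$. In $\hat R$, the monomer is connected to a base by a column of vertical dominoes. Trits occur only when we change a short base or apply (F2) to floors $-1,0$. Neither the anchor nor the foot will be a convex corner, so all these trits are low.

\subsection{Planar Tilings}

Label the positions of a plot by $\{-2,\dots,2\}^2$, and let $\rho_k$ be the domino $(0,k)(1,k)$. The following statements and their images under symmetries hold for a plot minus any one corner.
\begin{enumerate}
\item[(P1)] It has a tiling containing $\rho_{-2},\rho_{-1},\rho_0,\rho_1$.
\item[(P2)] It has a tiling containing $\rho_0$ and either tiling of the ring of $\rho_0$.
\end{enumerate}
Indeed, in both cases the other positions of the plot are covered by a path from one corner to another, and deleting any corner leaves paths with evenly many positions.

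A \emph{cross} is a tiling of a plot minus its center with four dominoes on the axes and any tiling of the four remaining $2\times2$ squares.

The next lemma is an instance of the height function method; see \cite{Thurston,Propp}.

\begin{lemma}\label{lem:planar}
Let a quadriculated disk contain a pair $H$ of adjacent squares and its ring. Any two tilings of the complement of $H$ are related by flips and rotations of the ring.
\end{lemma}

\begin{proof}
The inner faces of the adjacency graph are unit squares and the ring. Orient edges from white to black. For distinct tilings $m,\tilde m$ there is an integer function $h$ on the faces, zero on the outer one, with $\tilde m-m=h(\text{left})-h(\text{right})$ on every edge. We may assume $\max h>0$. Suppose a face where $h$ is maximal has the property that all edges having it on their right belong to $m$. Rotating its boundary decreases $\sum|h|$, and induction applies.

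If there is no such face, we can pass from each maximal face to another, crossing an edge not in $m$ from right to left. We obtain a simple closed curve through inner faces. Let $J$ be the set of squares outside $H$ which it encloses. This set is a union of dominoes of $m$, so as many lattice edges leave it from black squares as from white ones. The edges crossed by the curve all leave from one color, say black. Those leaving from white squares must therefore end at the black square of $H$, and there are at most three. Thus $J$ has perimeter at most $6$ and is a single domino. But the three edges leaving its white square cannot have the same end.
\end{proof}

\subsection{Dragging a Monomer}

\begin{definition}
Let $u,v$ be adjacent positions. The \emph{ladder} of height $j\ge1$ on $u,v$ with \emph{head} $u$ consists of one vertical domino between floors $i$ and $i-1$ for each $i=1,\dots,j$. It lies over $u$ if $j-i$ is even and over $v$ otherwise. The dominoes over $u$ form the \emph{leading rail} and the others the \emph{trailing rail}.
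\end{definition}

Let a rail lie over $x$, and let $x,x_1,x_2$ be a path. Suppose that all floors met by the rail contain the domino $x_1x_2$. Two flips for each of its dominoes move the rail to $x_2$ and leave $xx_1$ in those floors. We say that the rail \emph{hops} to $x_2$ via $x_1$. All our hops take place in the interior of one or two plots. By Lemma~\ref{lem:base}(1), a short base can always be prepared for the hop and remains short after it. We therefore mention only the floors above the base.

Suppose the ladder stands on $\rho_k$ and floors $1,\dots,j$ contain $\rho_{k+1}$. Hop the leading rail diagonally via its neighbor in $\rho_{k+1}$, and then hop the trailing rail diagonally via the old head. This \emph{advances} the ladder to $\rho_{k+1}$. Floors $1,\dots,j-1$ now contain $\rho_k$, and in floor $j$ the old head is joined to its neighbor in $\rho_{k+1}$.

\begin{lemma}\label{lem:retile}
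Let a ladder of height $j$ stand on a short base, on a central pair $H$ of a plot $Q$, and let $1\le i<j$. Suppose that in each of the floors $1,\dots,i-1$, the plot $Q$ minus $H$ and a corner is tiled by itself. Suppose that in floor $i$ the complement of $H$ in some disk containing its ring is tiled by itself. Then low moves replace the latter tiling by any other, with no further change.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:planar} it suffices to rotate the ring in floor $i$. First put the same tiling of the ring in floor $i-1$. This is possible by (P2) and induction, or by Lemma~\ref{lem:base}(2) if $i=1$. Flip the two rings to vertical dominoes and back to the rotated rings. Restore floor $i-1$, or the base, in the same way.
\end{proof}

Fix a white cube $w$ in floor $1$ of $R$. As anchor, choose a corner of its plot which is not a convex corner of $D'$. Let $m$ be a matching which covers all cubes of $R$ except $w$ and a black cube $b$, in floor $j$. A \emph{model} of $m$ is a tiling of $\hat R$ consisting of:
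\begin{itemize}
\item the corner dominoes of $m$, and a domino joining floors $0$ and $1$ over the anchor;
\item a ladder of height $j$ whose head is the center of the plot of $b$, and a cross in this plot in floor $j$;
\item a short base, and any tiling of what remains of each plot in each higher floor.
\end{itemize}
All models of $m$ are joined by low moves. For a fixed ladder this follows from (F1) and Lemmas~\ref{lem:base} and~\ref{lem:retile}. By (P1), the trailing rail can also hop from one neighbor of the center to the next.

\begin{lemma}\label{lem:model}
If $\tilde m$ is obtained from $m$ by a slide of $b$, their models are joined by low moves.
\end{lemma}

\begin{proof}
Let the slide replace $y\tilde b$ by $yb$.

Suppose first that both dominoes are vertical. By symmetry, let $\tilde b$ lie in floor $j+2$. Take a model of $\tilde m$ in which this plot has the same horizontal dominoes in floors $j$ and $j+1$. Flips make all dominoes off the center in these two floors vertical, and then turn them into two copies of the cross in floor $j+2$. Flips now make the plot vertical in floors $j+1,j+2$, and then give it the form required by a model of $m$.

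In the remaining cases we may assume, by symmetry, that $yb$ is horizontal. Let $B$ and $Y$ be the plots of $b$ and $y$. Choose coordinates in which their centers are $(0,0)$ and $(0,5)$, and the plot of $\tilde b$ is not centered at $(-5,5)$. Take a model of $m$ with the ladder on $\rho_0$.

By (P1), we may assume that floors $1,\dots,j-1$ contain $\rho_1,\dots,\rho_6$. Next, use flips to retile the two plots of $y\tilde b$. If this domino is horizontal, put three dominoes on the segment joining the centers, and the rest as in two crosses. If it is vertical, put one vertical domino at the center and a cross in both floors. (When $\tilde b$ is below $y$, this overrides the earlier choice for $Y$ in floor $j-1$.) A few more flips produce $\rho_1,\dots,\rho_4$ in all of the floors $1,\dots,j$.

Advance the ladder four times. The head is now $(0,4)$ and the trailing rail is at $(1,4)$. Up to flips, the only change in floor $j$ is that $(0,1)(0,2)$ and $(0,3)(0,4)$ have become $(0,0)(0,1)$ and $(0,2)(0,3)$. There are three cases.

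\emph{The cube $\tilde b$ is above $y$.} Hop the trailing rail to $(0,5)$ via $(1,5)$. With the vertical domino already there, we have a ladder of height $j+1$ on a central pair of $Y$. Retiling $B\cup Y$ in floor $j$ by Lemma~\ref{lem:retile} gives a model of $\tilde m$.

\emph{The cube $\tilde b$ is below $y$.} Flip the two vertical dominoes at $(0,4)$ and $(0,5)$ between floors $j$ and $j-1$. A ladder of height $j-1$ with head $(1,4)$ remains. Hop its trailing rail to $(1,5)$ via $(0,5)$, and its leading rail to $(0,5)$ via $(0,4)$. In floor $j-1$, the plot $Y$ is again a cross up to flips. In floor $j$, the rectangle $B\cup Y$ is tiled by itself. Flips now give a model of $\tilde m$.

\emph{The cube $\tilde b$ is in floor $j$.} Let $n$ be the neighbor of $(0,5)$ in the direction of $\tilde b$. If $n=(1,5)$, advance once more. If $n=(0,6)$, produce $\rho_5,\rho_6$ in floor $j$ by flips, advance twice, and hop the trailing rail to $(0,5)$ via $(1,5)$. In both cases the ladder stands on $(0,5)$ and $n$, with head $n$. Up to flips, the only further change in floor $j$ is that $(0,5)$ is now joined to $(0,4)$ instead of $n$.

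Start instead from $\tilde m$, advance four times towards $Y$, and hop the trailing rail to the center of $Y$. We obtain the same ladder and, up to flips, the same floor $j$. The lower floors can be made equal by (F1) and Lemma~\ref{lem:retile}.
\end{proof}

\begin{lemma}\label{lem:start}
If a tiling $t$ contains the domino $wb$, low moves join $\hat t$ to the models of $t-wb$.
\end{lemma}

\begin{proof}
Take a model, and let $Q$ be the union of the plots of $w$ and $b$. By Lemma~\ref{lem:base}(3), we may use any base which is vertical outside $Q$. Choose one whose floor $0$ has the same horizontal dominoes in $Q$ as floor $1$. If $wb$ is horizontal, complete it by a planar tiling of $Q$ in floor $-1$. If $wb$ is vertical, complete it by a vertical domino at the center and a cross in floor $-1$.

In the first case, flips make floors $0,1$ vertical over $Q$, and then turn them into two copies of a planar tiling of $Q$. In the second case the same can be done over $Q$ minus its center, ending with two crosses. In both cases no domino joins floors $0$ and $1$ any more, and the floors above the base agree with $\hat t$ up to flips. Finish with (F2).
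\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
We may assume that $t_0$ and $t_1$ differ by a single cycle $C$. Direct the dominoes of $t_0$ from white to black, and all other edges of the dual graph from black to white. Let $A$ be the set of white cubes from which a directed path leads to $C$. Every neighbor of a cube of $A$ is matched to a cube of $A$, so $A$ has at most $|A|$ neighbors.

The set $A$ meets floor $1$. Otherwise, the cubes directly below its members would be $|A|$ neighbors, and a horizontal neighbor of a highest member would be one more.

Choose $w\in A$ in floor $1$ and remove its domino $wb$. If $w$ lies on $C$, slide $b$ along $C$ until we have $t_1$ minus the domino at $w$. Otherwise $C$ is reachable from $b$, and Lemma~\ref{lem:drag} leads to $t_1-wb$. Apply Lemmas~\ref{lem:model} and~\ref{lem:start}.
\end{proof}

\section{Connectivity}\label{sec:proof}

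The last ingredient is the discrete form of the classical mountain climbing theorem; see \cite{GPY}. We recall its short proof.

\begin{lemma}\label{lem:mountain}
Let $p_0,\dots,p_k$ and $q_0,\dots,q_l$ be walks with steps $\pm1$ which go from $0$ to $a>0$ and stay in $[0,a]$. Then one can pass from $(0,0)$ to $(k,l)$ through pairs $(i,j)$ with $p_i=q_j$, changing each index by $\pm1$ at each step.
\end{lemma}

\begin{proof}
In the graph of such pairs and steps, $(0,0)$ and $(k,l)$ have degree $1$ and every other vertex has degree $0$, $2$ or $4$. These two vertices therefore lie in the same component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
In both items, necessity follows from the invariance properties recalled in Section~\ref{sec:prelim}. Sufficiency in item (a) is Proposition~\ref{prop:ports} together with Lemma~\ref{lem:honest}.

For item (b), assume $\Tw(t_0)=\Tw(t_1)$, and let $R=D\times[0,N]$ with $N\ge5$. If $D$ is a single row or column, then $R$ is planar and $t_0\approx t_1$. Refinement preserves this relation \cite{FKMS}, so we may exclude this case.

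Take a path of low moves from $\hat t_0$ to $\hat t_1$, and record the twist after each trit. By \eqref{eq:hat}, this walk ends at its initial value. Cut it into excursions at the returns to that value. Let $\alpha$ and $\tilde\alpha$ be the tilings at the ends of one excursion, and let $a$ be its largest deviation from the initial value. By \eqref{eq:hat}, it is enough to join $\alpha$ to $\tilde\alpha$ by flips when they are placed on $4N-2$ vertical floors.

Consider a second copy of the whole path, reflected upside down. Its twist ranges over an interval of length at least $a$. Start at the minimum of this twist if the excursion is negative, and at the maximum if it is positive. Follow the path towards the other extreme until the twist has changed by $a$ for the first time. Call this stretch the \emph{counterweight}, and let $r$ be its first tiling. Along the counterweight, the deviation of the twist is at most $a$ and its sign is opposite to that of the excursion.

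Since $N\ge5$, we have $4N-2\ge4+2(N+2)$. By Lemma~\ref{lem:floors}(2), flips in the vertical floors produce the following stack, read from the top:
\[
\alpha,\quad\text{four vertical floors},\quad r,\quad\text{the mirror image of }r,\quad\text{vertical floors}.
\]
The trits of the excursion occur just above the four vertical floors, and those of the counterweight occur just below them.

Split the excursion at a moment when its deviation is $a$. Apply Lemma~\ref{lem:mountain} to the counterweight and the first part, and again to the counterweight and the reverse of the second part. In this way the top copy goes from $\alpha$ to $\tilde\alpha$, while the counterweight goes to its end and returns to $r$. Each step consists of flips and of two trits of opposite signs, one in each copy.

Such a pair of trits can be replaced by flips. Say the upper one takes $\beta$ to $\tilde\beta$ and the lower one takes $\gamma$ to $\tilde\gamma$, and write $V$ for the four vertical floors. Lemma~\ref{lem:export} and its mirror image give tokens $h_1,h_2$ with
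\[
(\beta,V,\gamma)\approx(\tilde\beta,h_1,\gamma),\qquad
(\tilde\beta,V,\tilde\gamma)\approx(\tilde\beta,h_2,\gamma).
\]
The two left sides have the same twist, hence so do $h_1$ and $h_2$. By Lemma~\ref{lem:token}, all four stacks are joined by flips. At the end we cancel $r$ with its mirror image. This proves (b) for cylinders of height at least $5$, and so for all boxes with a side of length at least $5$.

Finally, let $R$ be a box with all sides at most $4$, and choose the vertical direction along an even side. Refinement is a succession of triplings. By Lemma~\ref{lem:floors}(1), applied along the three axes, flips turn $t_i'$ into a copy of $t_i$ in a corner of $R'$, followed by spare pairs in each direction. Since the height is even, flips make all these spare dominoes vertical. The $4\times4\times6$ box at that corner is now tiled by itself, with its two top floors vertical, and (F3) applies.
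\end{proof}

\section{Final Remarks}\label{sec:final}

The restriction on the height in item (b) comes only from counting floors. For every $N$, the proof shows that two tilings of $D\times[0,N]$ with equal twist, refined in the horizontal directions only, are joined by flips within $3N+10$ floors. For cylinders of height at most $4$, Theorem~\ref{theo:main} applied to $R'$ shows that two refinements suffice. We have not shown that one does, apart from boxes.

The counterweight needs room for disjoint copies of a whole path of tilings. A general region has no such room, and we make no claim about flips alone outside cylinders. The cubical torus is the natural next case.

Item (a) leaves the factor $5$ as the only quantity which might still be lowered for general regions. The sites of Section~\ref{sec:ports} form the shell of a $3\times3\times3$ block, and the extra layer of cells serves to let the monomer visit the vertices. It would be interesting to know whether a single $3\times3\times3$ subdivision is always enough. We also do not address the question, raised in \cite{FKMS}, of whether flips and trits connect the tilings of a box with no subdivision at all.

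\end{document}
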